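\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hyperinterpolation over general regions]
{On hyperinterpolation and filtered approximation over general regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear polynomial approximation in the uniform norm on an arbitrary
compact subset $\Omega$ of $\RR^d$ or of the sphere $\Sd$, $d\ge2$. On the
whole sphere, hyperinterpolation of degree $n$ has norm of order
$n^{(d-1)/2}$, and a filter reduces the norm to $O(1)$. We show that the
first fact is universal and the second is not. Every $\Omega$ carries a
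positive cubature rule with $O(n^d)$ nodes whose hyperinterpolation operator
has norm $O(n^{(d-1)/2})$, with a constant independent of $\Omega$. This
improves the Kadec--Snobar bound $O(n^{d/2})$ to the best possible order.
Conversely, there are star-shaped regions on which every linear operator that
reproduces the polynomials of degree $n$, and has values of degree at most
$kn$, has norm at least $cn^{(d-1)/2}/k$. The upper bound rests on an estimate
for the Christoffel--Darboux kernel of an arbitrary measure, which also yields
projections in $L_p$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the approximation of a continuous function on a
compact set $\Omega$ by a polynomial that depends linearly on finitely many of
its values. We consider two schemes. The first is hyperinterpolation, defined
by Sloan \cite{S} for general regions: a truncated orthogonal expansion whose
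coefficients are computed by a positive cubature rule. The second is filtered
approximation, in which the degree of the output may exceed the degree of the
polynomials that are reproduced. In both cases the error is bounded by the
error of best approximation times one plus the operator norm. We ask how small
this norm can be made when nothing is assumed about $\Omega$.

On the sphere $\Sd$ the answer is known. Every projection onto the polynomials
of degree $n$ has norm at least $cn^{(d-1)/2}$ \cite{Da}, and
hyperinterpolation attains this order, as shown by Sloan and Womersley
\cite{SW00}, Le Gia and Sloan \cite{LS} and Reimer \cite{R}. With a filter the
norms are bounded. This was proved by Mhaskar \cite{M} and by Sloan and
Womersley \cite{SW12} for smooth filters, and by Wang and Sloan \cite{WS} under
a much weaker smoothness condition. There are also norm estimates for the ball
\cite{Wade,Xu} and the cube \cite{WWW}; see the survey \cite{ARW}. These
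results use explicit formulas for the orthogonal polynomials of the region.

For a general region we know of no earlier bound better than the one valid for
all finite-dimensional spaces. By the theorem of Kadec and Snobar \cite{KS}, a
space of dimension $D$ is the range of a projection of norm at most $\sqrt D$.
Krieg, Pozharska, Ullrich and Ullrich \cite{KPUU} showed that this order can be
reached with $2D$ function values. For polynomials in $d$ variables this gives
$O(n^{d/2})$.

Here we determine the worst-case order for both schemes. With suitable nodes
and weights, hyperinterpolation has norm $O(n^{(d-1)/2})$ on every compact set,
so no region is of worse order than the sphere. We also prove by counterexample
that, on general regions, no filter can lower this order.

\subsection{The approximation schemes}

Throughout, $d\ge2$, and $X$ is either $\RR^d$ or $\Sd$. Let $\Pi_n$ be the
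space of real polynomials of degree at most $n$ on $X$, with $\Pi_n=\{0\}$ for
$n<0$, and put
\[
D_n:=\dim\Pi_n,\qquad Z_n:=D_n-D_{n-1}.
\]
Thus $D_n$ is of order $n^d$ and $Z_n$ is of order $n^{d-1}$. For a nonempty
compact set $\Omega\subset X$, let $\Pi_n(\Omega)$ be the space of restrictions
to $\Omega$, and let $\|\cdot\|_\Omega$ be the uniform norm. We write
$E_n(f):=\inf_{p\in\Pi_n}\|f-p\|_\Omega$.

Take nodes $y_1,\dots,y_N\in\Omega$ and weights $W_i>0$ such that
\[
\langle f,g\rangle_N:=\sum_{i=1}^NW_if(y_i)g(y_i)
\]
is an inner product on $\Pi_n(\Omega)$. If $(e_\ell)$ is an orthonormal basis
for it, the hyperinterpolation operator is
\begin{equation}\label{hyper}
L_nf:=\sum_\ell\langle f,e_\ell\rangle_N\,e_\ell,\qquad f\in C(\Omega).
\end{equation}
This is the operator of \cite{S} for any measure that the rule integrates
exactly up to degree $2n$. Equivalently, $L_nf$ is the weighted least squares
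fit to $f$. Since $L_n$ is a projection,
$\|f-L_nf\|_\Omega\le(1+\|L_n\|)E_n(f)$.

For the second scheme we allow every conceivable filter. Given an integer
$k\ge1$, set
\[
\lambda(\Omega;n,k):=\inf\big\{\|V\|:\ V\colon C(\Omega)\to\Pi_{kn}(\Omega)
\text{ linear},\ Vp=p\text{ for }p\in\Pi_n(\Omega)\big\}.
\]
Up to an additive $1$, this is the best constant $A$ in an inequality
$\|f-Vf\|_\Omega\le AE_n(f)$ for a linear method of degree $kn$. The filtered
operators of \cite{WS} show that $\lambda(\Sd;n,2)=O(1)$.

Below, $c_d$ and $C_d$ denote positive constants depending only on $d$. Our
main results are the following two theorems.

\begin{thm}\label{upper}
Let $\Omega\subset X$ be compact and $n\ge1$. There are positive weights and
nodes in $\Omega$, with
\begin{equation}\label{count}
N\le D_{2n+\lfloor8\sqrt n\rfloor}=(2^d+o(1))D_n,
\end{equation}
for which the operator \eqref{hyper} satisfies
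\[
\|L_n\|\le27\sqrt{Z_n}\le C_d\,n^{(d-1)/2}.
\]
More precisely, if $Y\subset\Omega$ is any finite set with
$\|p\|_\Omega\le\kappa\|p\|_Y$ for all $p\in\Pi_n$, then the nodes can be
chosen in $Y$, subject to \eqref{count}, so that
$\|L_n\|\le26\kappa\sqrt{Z_n}$.
\end{thm}

\begin{thm}\label{lower}
\textup{(i)} For all $n,k\ge1$ there is a compact star-shaped set
$\Omega\subset\RR^d$, equal to the closure of its interior, with
\[
\lambda(\Omega;n,k)\ge c_d\,n^{(d-1)/2}/k.
\]
\textup{(ii)} There is a single compact set $\Omega^*\subset\RR^d$ such that,
for every $k\ge1$,
\[
\limsup_{n\to\infty}\,n^{-(d-1)/2}\lambda(\Omega^*;n,k)\ge c_d/k.
\]
\end{thm}

Together the theorems give
\[
\frac{c_d}{k}\,n^{(d-1)/2}\le\sup_{\Omega\subset\RR^d}\lambda(\Omega;n,k)
\le C_d\,n^{(d-1)/2}.
\]
Hence, for each fixed $k$, hyperinterpolation is of optimal worst-case order
among all linear methods of degree $kn$, whether or not they use only function
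values.

The estimate behind Theorem \ref{upper} holds for every measure. For a finite
positive measure $\mu$ with compact support in $X$, let $K_n^\mu(x,y)$ be the
kernel of the orthogonal projection of $L_2(\mu)$ onto the polynomials of
degree at most $n$.

\begin{thm}\label{kernel}
Let $\mu$ be such a measure, and let $n\ge1$.

\textup{(i)} The integral operator with kernel $|K_n^\mu(x,y)|$ has norm at
most $13\sqrt{Z_n}$ on $L_2(\mu)$.

\textup{(ii)} For $1\le q<\infty$ there is a projection of $L_q(\mu)$ onto the
polynomials of degree at most $n$ with norm at most
\[
2\big(26\sqrt{Z_n}\big)^{|1-2/q|}\le C_d\,n^{(d-1)|1/2-1/q|}.
\]
\end{thm}

Part (ii) should be compared with the bound $D_n^{|1/2-1/q|}$ of Lewis
\cite{Le} for arbitrary subspaces.

\begin{rem}
The second assertion of Theorem \ref{upper} applies to any admissible mesh,
for instance to those of \cite{DP} on convex bodies. On $\Sd$ the Fekete points
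of degree $\lfloor(1+\eps)n\rfloor$ have $\kappa$ bounded in terms of $\eps$
and $d$ \cite{MO}. Weighted least squares on these points therefore attains
the minimal projection order.
\end{rem}

\begin{rem}
The weights in Theorem \ref{upper} depend on $\Omega$ and $n$, and come from a
fixed point theorem; we give no algorithm for them. The underlying measure
cannot be prescribed in advance. For Lebesgue measure on the ball, for example,
the orthogonal projection has norm of order $n^{d/2}$ \cite{Xu}. Our results do
not settle the question of Womersley and Sloan \cite{WoS} on interpolation with
exactly $D_n$ nodes.
\end{rem}

Section \ref{prelim} collects notation and four lemmas. Theorems \ref{upper},
\ref{lower} and \ref{kernel} are proved in Sections \ref{pf1}, \ref{pf2} and
\ref{pf3}. Several tools have well-known sources. Lemma \ref{rank} extends to
rational multipliers the low-rank property expressed by the
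Christoffel--Darboux formula. Lemma \ref{iso} is the normalization of Tyler
\cite{Ty} and Forster \cite{F}, and its role here resembles that of polynomial
partitioning in \cite{GK}. Lemma \ref{fix} is a version of the classical fixed
point argument for market equilibria; compare \cite{G}.

\section{Preliminaries}\label{prelim}

The numbers $Z_n$ are nondecreasing, and $d\ge2$. Hence
\begin{equation}\label{dims}
D_n-D_{n-\ell}\le\ell Z_n,\qquad D_n\le(n+1)Z_n,\qquad
D_m\ge\tfrac12(m+1)^2 .
\end{equation}
From now on $n$ is fixed, and we write $K^\mu=K_n^\mu$. A set is
\emph{determining} if no nonzero element of $\Pi_n$ vanishes on it. If the
support of $\mu$ is determining, then $K^\mu$ is defined on $X\times X$ and is
a continuous function of the moments of $\mu$ of degree at most $2n$. A
probability measure with compact support is \emph{diffuse} if it gives no mass
to the zero set of any nonzero polynomial on $X$. Normalized Lebesgue measure
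on a ball, or surface measure on a cap, is an example.

A finite set $Y\subset X$ can always be completed to a determining one. Choose
a set $Y'\subset X\setminus Y$ of $D_n-\dim\Pi_n(Y)$ points that is unisolvent
for the space $\{p\in\Pi_n:p|_Y=0\}$. Then $Y\cup Y'$ is determining, and
counting dimensions gives
\begin{equation}\label{split}
\Pi_n(Y\cup Y')=\Pi_n(Y)\oplus\RR^{Y'} .
\end{equation}
The two summands are orthogonal for every measure on $Y\cup Y'$. If such a
measure $\mu$ has determining support, it follows that $\mu|_Y$ defines an
inner product on $\Pi_n(Y)$, whose kernel is $K^\mu|_{Y\times Y}$.

For a vector $v=(v_1,\dots,v_h)$ of polynomials without common zeros on $X$,
put
\[
c_v(x,y):=\frac{\big(v(x)\cdot v(y)\big)^2}{|v(x)|^2\,|v(y)|^2}\in[0,1].
\]
We regard $x$ and $y$ as close if $c_v(x,y)$ is near $1$. The first lemma says
that the kernel is concentrated on close pairs, whatever $\mu$ and $v$ are.

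\begin{lem}\label{rank}
Let $\mu$ be a finite positive measure with compact support. If the components
of $v$ lie in $\Pi_m$, then
\[
\iint K^\mu(x,y)^2\big(1-c_v(x,y)\big)\,d\mu(x)\,d\mu(y)\le2mZ_n .
\]
\end{lem}

\begin{proof}
Let $u:=v\otimes v/|v|^2$. Then $|u|=1$ and $u(x)\cdot u(y)=c_v(x,y)$. Let $r$
and $r'$ be the dimensions of $\Pi_n$ and $\Pi_{n-2m}$ as subspaces of
$L_2(\mu)$. The quotient of these two subspaces is an image of
$\Pi_n/\Pi_{n-2m}$, so $r-r'\le2mZ_n$ by \eqref{dims}.

Since $|v|>0$, the subspace $|v|^2\Pi_{n-2m}$ of $\Pi_n$ also has dimension
$r'$ in $L_2(\mu)$. Choose an orthonormal basis $e_1,\dots,e_r$ of $\Pi_n$ in
$L_2(\mu)$ whose first $r'$ elements span this subspace. Let $S$ be the
orthogonal projection onto $\Pi_n$, acting componentwise on vector functions.
Expanding $K^\mu(x,y)=\sum_ie_i(x)e_i(y)$, we get
\[
\iint(K^\mu)^2c_v\,d\mu\,d\mu=\sum_{i,j}\Big|\int u\,e_ie_j\,d\mu\Big|^2
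=\sum_{i=1}^r\|S(ue_i)\|_{L_2(\mu)}^2 .
\]
For $i\le r'$ the components of $ue_i$ belong to $\Pi_n$, and so
$\|S(ue_i)\|=\|ue_i\|=1$. The last sum is thus at least $r'$, whereas
$\iint(K^\mu)^2\,d\mu\,d\mu=r$.
\end{proof}

The second lemma chooses $v$ so that close pairs are rare.

\begin{lem}\label{iso}
Let $m\ge1$. To each diffuse measure $\tau$ one can assign a basis $v$ of
$\Pi_m$ such that
\[
\iint c_v\,d\tau\,d\tau=1/D_m .
\]
If $\tau=\sum_i\nu_i\sigma_i$ is a convex combination of finitely many fixed
diffuse measures $\sigma_i$, then $v$ depends continuously on $\nu$.
\end{lem}

\begin{proof}
Put $h=D_m$ and fix a basis $w=(w_1,\dots,w_h)$ of $\Pi_m$ with $w_1=1$. On the
positive definite $h\times h$ matrices of determinant $1$, consider
\[
\Phi(A):=\int\log(Aw\cdot w)\,d\tau .
\]
Since $\tau$ is diffuse, compactness of the unit sphere of $\RR^h$ gives
$t\in(0,1]$ such that
\[
\tau\{|\xi\cdot w|<t\}\le\frac1{2h}\qquad\text{for all unit vectors }\xi .
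\]
One $t$ serves for all convex combinations of the $\sigma_i$. Take for $\xi$ an
eigenvector of $A$ with eigenvalue $\|A\|\ge1$. Outside the exceptional set we
have $Aw\cdot w\ge t^2\|A\|$. Everywhere we have $Aw\cdot w\ge\|A\|^{1-h}$,
because $|w|\ge1$ and $\det A=1$. Therefore
\[
\Phi(A)\ge\tfrac12\log\|A\|+2\log t .
\]
So $\Phi$ has a minimizer $A$, lying in a compact set independent of $\nu$. Put
$v=A^{1/2}w$.

Every other admissible matrix has the form $A^{1/2}e^HA^{1/2}$ with $H\ne0$
symmetric of trace $0$. If $H$ has eigenvalues $\gamma_j$ and orthonormal
eigenvectors $\xi_j$, then
\[
\Phi(A^{1/2}e^{sH}A^{1/2})=\int\log\sum_je^{s\gamma_j}(\xi_j\cdot v)^2\,d\tau .
\]
This is strictly convex in $s$, since the $\gamma_j$ are not all equal and all
$\xi_j\cdot v$ are nonzero $\tau$-almost everywhere. The minimizer is therefore
unique, and by compactness it is continuous in $\nu$.

The derivative at $s=0$ vanishes for every such $H$. This means that the matrix
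$\int vv^T|v|^{-2}\,d\tau$, whose trace is $1$, equals $I/h$. Its squared
Frobenius norm is $1/h$, and is also equal to $\iint c_v\,d\tau\,d\tau$.
\end{proof}

We now combine the two lemmas at all dyadic degrees up to $\sqrt n$. Let
$J\ge0$ be the least integer with $2^J\ge\sqrt n$. Let $\mu$ be a finite
positive measure with compact support, and let $a\ge0$ be a bounded function
such that $\tau=a^2\mu$ is diffuse. For $0\le j\le J$, let $v^{(j)}$ be the
basis of $\Pi_{2^j}$ assigned to $\tau$ by Lemma \ref{iso}, and put
$c_j:=c_{v^{(j)}}$. Put also $c_{-1}:=1$ and $c_{J+1}:=0$. Define
\begin{gather*}
\alpha_j:=2^{j+1}Z_n\quad(0\le j\le J),\qquad\alpha_{J+1}:=(n+1)Z_n,\\
\beta_0:=1,\qquad\beta_j:=8\cdot4^{-j}\quad(1\le j\le J),\qquad
\beta_{J+1}:=2/(n+1),
\end{gather*}
and, with $t_j:=(\beta_j/\alpha_j)^{1/2}$,
\begin{equation}\label{M}
M(x,y):=\frac12\sum_{j=0}^{J+1}\Big(t_jK^\mu(x,y)^2\big(1-c_j(x,y)\big)
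+t_j^{-1}a(x)^2a(y)^2c_{j-1}(x,y)\Big).
\end{equation}

\begin{lem}\label{major}
We have
\[
|K^\mu(x,y)|\,a(x)a(y)\le M(x,y),\qquad
\iint M\,d\mu\,d\mu\le13\sqrt{Z_n}.
\]
\end{lem}

\begin{proof}
By telescoping,
\[
1=\sum_{j=0}^{J+1}c_{-1}c_0\cdots c_{j-1}(1-c_j)
\le\sum_{j=0}^{J+1}c_{j-1}(1-c_j).
\]
Multiply by $|K^\mu(x,y)|a(x)a(y)$. In the $j$th term apply
$AB\le\frac12(t_jA^2+t_j^{-1}B^2)$ with $A=|K^\mu|(1-c_j)$ and
$B=a(x)a(y)c_{j-1}$. Since all $c_j$ lie in $[0,1]$, the first inequality
follows.

By Lemmas \ref{rank} and \ref{iso} and by \eqref{dims},
\[
\iint(K^\mu)^2(1-c_j)\,d\mu\,d\mu\le\alpha_j,\qquad
\iint c_{j-1}\,d\tau\,d\tau\le\beta_j
\]
for $0\le j\le J+1$. For $j=J+1$ we have used
$\iint(K^\mu)^2\,d\mu\,d\mu\le D_n$ and $(2^J+1)^2\ge n+1$. Hence
\[
\iint M\,d\mu\,d\mu\le\sum_{j=0}^{J+1}\sqrt{\alpha_j\beta_j}
\le\Big(2\sqrt2+4\sum_{j\ge1}2^{-j/2}\Big)\sqrt{Z_n}\le13\sqrt{Z_n}.\qedhere
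\]
\end{proof}

With $a=1$, Lemma \ref{major} bounds the $\mu$-average of the Lebesgue function
$\int|K^\mu(x,y)|\,d\mu(y)$ for every diffuse $\mu$. The last lemma converts an
average bound valid for all measures into a uniform bound for one measure.

\begin{lem}\label{fix}
Let $\Delta:=\{\nu\in\RR^r:\sum_i\nu_i=1,\ \nu_i\ge1/(2r)\}$. Suppose that
$F_1,\dots,F_r$ are positive continuous functions on $\Delta$, and that
$\sum_i\nu_iF_i(\nu)\le\Lambda$ for all $\nu\in\Delta$. Then there is
$\nu\in\Delta$ with $F_i(\nu)\le2\Lambda$ for all $i$.
\end{lem}

\begin{proof}
Put $G(\nu)=\sum_i\nu_iF_i(\nu)$. The map
\[
\nu\longmapsto\Big(\frac{\nu_iF_i(\nu)}{2G(\nu)}+\frac1{2r}\Big)_{i=1}^r
\]
takes $\Delta$ continuously into itself, so it has a fixed point by Brouwer's
theorem. At that point $\nu_iF_i(\nu)/(2G(\nu))<\nu_i$, and so
$F_i(\nu)<2G(\nu)\le2\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{pf1}

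We shall use Tchakaloff's theorem \cite{Tc} in the following form, which is a
consequence of Carath\'eodory's theorem. Let $\mathcal V$ be a
finite-dimensional space of continuous functions on a compact set, containing
the constants. Then every probability measure on that set agrees on
$\mathcal V$ with a probability measure on the same set having at most
$\dim\mathcal V$ atoms. Put $n^*=2n+\lfloor8\sqrt n\rfloor$ and
$\Lambda=13\sqrt{Z_n}$.

First we treat the case in which $\Omega=Y=\{z_1,\dots,z_r\}$ is finite and
determining. For small $\delta>0$, let $\sigma_i$ be the normalized Lebesgue or
surface measure on the ball of radius $\delta$ about $z_i$ in $X$. For
$\nu\in\Delta$ let $\mu_\nu=\sum_i\nu_i\sigma_i$, and let $M_\nu$ be the
function \eqref{M} for $\mu=\mu_\nu$ and $a=1$. Set
\[
F_i(\nu):=\iint M_\nu(x,y)\,d\sigma_i(x)\,d\mu_\nu(y).
\]
These functions are positive, and they are continuous by Lemma \ref{iso}. Lemma
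\ref{major} gives $\sum_i\nu_iF_i(\nu)\le\Lambda$. By Lemma \ref{fix} we can
fix $\nu\in\Delta$ with $F_i(\nu)\le2\Lambda$ for all $i$.

Next we reduce the support. The polynomial $P=\prod_{j=0}^J|v^{(j)}|^2$ is
positive on $X$, and its degree is less than $4\cdot2^J<8\sqrt n$. Hence the
space $\mathcal V=P^{-1}\Pi_{n^*}$ contains $\Pi_{2n}$. By \eqref{M} it also
contains $M_\nu(x,\cdot)$ for every $x$. Choose a probability measure $\mu'$
with at most $D_{n^*}$ atoms, all in the support of $\mu_\nu$, that agrees with
$\mu_\nu$ on $\mathcal V$. Then $K^{\mu'}=K^{\mu_\nu}$, and for every $i$,
\begin{equation}\label{blob}
\iint|K^{\mu'}(x,y)|\,d\sigma_i(x)\,d\mu'(y)
\le\iint M_\nu(x,y)\,d\sigma_i(x)\,d\mu'(y)=F_i(\nu)\le2\Lambda .
\end{equation}

Now let $\delta\to0$ along a sequence for which $\nu$, the atoms of $\mu'$ and
their masses all converge. Denote the limits of $\nu$ and $\mu'$ by
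$\nu^*\in\Delta$ and $\mu^*$. The measure $\mu^*$ is supported on at most
$D_{n^*}$ points of $Y$. Up to degree $2n$ it has the same moments as the
measure with mass $\nu_i^*\ge1/(2r)$ at each $z_i$. Its Gram matrix on $\Pi_n$
is therefore positive definite, and $K^{\mu'}\to K^{\mu^*}$ uniformly on
compact sets. Passing to the limit in \eqref{blob}, we obtain
\[
\int|K^{\mu^*}(z,y)|\,d\mu^*(y)\le2\Lambda,\qquad z\in Y .
\]
Taking the atoms and masses of $\mu^*$ as nodes and weights, we conclude that
\begin{equation}\label{onY}
\|L_nf\|_Y\le26\sqrt{Z_n}\,\|f\|_Y .
\end{equation}

If $Y$ is finite but not determining, apply this result to the set $Y\cup Y'$
of \eqref{split}, and discard the nodes in $Y'$. The kernel on $Y\times Y$ does
not change, so \eqref{onY} holds again.

Finally, let $\Omega$ be compact, and let $Y\subset\Omega$ be finite with
$\|p\|_\Omega\le\kappa\|p\|_Y$ on $\Pi_n$. Restriction identifies
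$\Pi_n(\Omega)$ with $\Pi_n(Y)$, and \eqref{onY} gives
\[
\|L_nf\|_\Omega\le\kappa\|L_nf\|_Y\le26\kappa\sqrt{Z_n}\,\|f\|_\Omega .
\]
Since $\Pi_n(\Omega)$ is finite-dimensional, a sufficiently dense finite subset
of $\Omega$ has $\kappa\le27/26$. This proves Theorem \ref{upper}.\qed

\section{Proof of Theorem \ref{lower}}\label{pf2}

In this section $X=\RR^d$, and $B$ is its closed unit ball. We use the theorem
of S\"undermann \cite{Su} (see also \cite{Xu}) that
\begin{equation}\label{ball}
\|T\|\ge c_d\,m^{(d-1)/2}\quad\text{for every projection $T$ of $C(B)$ onto
$\Pi_m$.}
\end{equation}
The region will be a thin neighbourhood of a union of hyperplanes. It is shaped
so that, for any polynomial bounded on it, the first order variation across the
hyperplanes is essentially a polynomial of degree $m$. A filtered operator on
the region then produces a projection on the ball.

\begin{lem}\label{star}
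Let $n\ge4$, $k_0\ge1$ and $m=\lfloor n/4\rfloor$. There are a compact
star-shaped set $\Omega$, equal to the closure of its interior, and linear maps
$U\colon C(B)\to C(\RR^d)$ and $\DD\colon\Pi_{k_0n}\to\Pi_m$ with the following
properties.

\textup{(a)} $\|Uf\|_\Omega\le\|f\|_B$, and $U$ is bounded from $C(B)$ to
$C(\Omega')$ for every compact set $\Omega'$.

\textup{(b)} If $p\in\Pi_m$, then $Up\in\Pi_{3m}$ and $\DD Up=p$.

\textup{(c)} If $1\le k\le k_0$ and $p\in\Pi_{kn}$, then
$\|\DD p\|_B\le80k\|p\|_\Omega$.
\end{lem}

\begin{proof}
Let $F(x)=\operatorname{Im}(x_1+ix_2)^{2m}$ and $\Gamma=\{F=0\}$. The
polynomial $F$ is a product of $2m$ distinct linear forms. Hence every
polynomial vanishing on $\Gamma\cap B$ is divisible by $F$. Each point of $B$
can be moved into $\Gamma$ by a rotation of the $(x_1,x_2)$-plane through an
angle of at most $\pi/(4m)$. Bernstein's inequality for trigonometric
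polynomials gives $\|p\|_B\le\|p\|_{\Gamma\cap B}+\frac\pi4\|p\|_B$ for
$p\in\Pi_m$, so
\begin{equation}\label{norming}
\|p\|_B\le5\|p\|_{\Gamma\cap B},\qquad p\in\Pi_m .
\end{equation}

For $0\le\ell\le k_0n$, choose a complement $\mathcal W_\ell$ to the multiples
of $F$ in the space of homogeneous polynomials of degree $\ell$. Put
$\mathcal W=\bigoplus_\ell\mathcal W_\ell$. Then $\Pi_m\subset\mathcal W$, and
$\|\cdot\|_{\Gamma\cap B}$ is a norm on $\mathcal W$. So there is $A_1\ge1$
such that the homogeneous parts $w_\ell$ of any $w\in\mathcal W$ satisfy
\begin{equation}\label{parts}
\|w_\ell\|_{\Gamma\cap B}\le A_1\|w\|_{\Gamma\cap B}.
\end{equation}

Fix any bounded projection $T_0$ of $C(B)$ onto $\Pi_m$. Extend $f\in C(B)$ to
a continuous function $\tilde f$ on $\RR^d$ by
\[
\tilde f(x):=T_0f(x)+(f-T_0f)(x/|x|),\qquad|x|>1 .
\]
Then $\tilde p=p$ for $p\in\Pi_m$. Moreover,
$|\tilde f(x)|\le A_2|x|^m\|f\|_B$ for $|x|\ge1$, with some $A_2\ge1$. Put
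\[
R:=k_0nA_1A_2,\qquad\theta:=1/(A_2R^m).
\]
For a small $\eps>0$, to be chosen below, define
\[
\Omega:=\{|x|\le1,\ |F(x)|\le\eps\}\cup\{|x|\le R,\ |F(x)|\le\theta\eps\},
\qquad Uf:=\eps^{-1}F\tilde f .
\]
If $x\in\Omega$ and $0\le t<1$, then $tx$ is an interior point of $\Omega$.
Thus $\Omega$ has the stated shape. Property (a) follows from the choice of
$\theta$.

Repeated division by $F$ shows that each $p\in\Pi_{k_0n}$ has a unique
expansion
\[
p=\sum_{j=0}^{4k_0}(F/\eps)^jg_j,\qquad g_j\in\mathcal W .
\]
If $p\in\Pi_{kn}$, then $g_j=0$ for $j>4k$, because $kn/(2m)\le4k$. We let
$\DD p$ be the sum of the homogeneous parts of $g_1$ of degree at most $m$. For
$p\in\Pi_m$ the expansion of $Up$ has $g_1=p$, which proves (b).

To prove (c), define a norm on the tuples $g=(g_j)\in\mathcal W^{4k_0+1}$ by
\[
\NN(g):=\max\Big|\sum_js^jg_j(b)\Big| .
\]
Here the maximum is over all pairs $(b,s)$ with $b\in\Gamma$ and either
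$|b|\le1$, $|s|\le1$, or $|b|\le R$, $|s|\le\theta$. We claim that, if $\eps$
is small enough, then
\begin{equation}\label{limit}
\NN(g)\le2\Big\|\sum_j(F/\eps)^jg_j\Big\|_\Omega\qquad\text{for all }g .
\end{equation}
Otherwise there are $\eps_i\to0$ and $g^{(i)}\to g$ with $\NN(g^{(i)})=1$ for
which the corresponding uniform norms are less than $1/2$. Take a pair $(b,s)$
as above, with strict inequality for $|b|$ and with $\nabla F(b)\ne0$. There
are points $x_i\to b$ with $F(x_i)=s\eps_i$. For large $i$, the point $x_i$
lies in the set $\Omega$ belonging to $\eps_i$. Hence
$|\sum_js^jg_j(b)|\le1/2$. Such pairs are dense, so $\NN(g)\le1/2$, a
contradiction. We fix $\eps$ so that \eqref{limit} holds.

Now let $p\in\Pi_{kn}$ have the tuple $g$. For fixed $b$, the sum
$\sum_js^jg_j(b)$ is a polynomial in $s$ of degree at most $4k$. Bernstein's
inequality at $s=0$ gives
\[
\|g_1\|_{\Gamma\cap B}\le4k\,\NN(g),\qquad
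\|g_1\|_{\Gamma\cap RB}\le4kA_2R^m\,\NN(g).
\]
Let $w_\ell$ be the homogeneous parts of $g_1$. Applying \eqref{parts} to
$g_1(R\,\cdot)\in\mathcal W$, we find
$R^\ell\|w_\ell\|_{\Gamma\cap B}\le4kA_1A_2R^m\NN(g)$. By the choice of $R$,
\[
\sum_{\ell>m}\|w_\ell\|_{\Gamma\cap B}
\le k_0n\cdot4kA_1A_2R^{-1}\NN(g)=4k\,\NN(g).
\]
Therefore $\|\DD p\|_{\Gamma\cap B}\le8k\,\NN(g)$. Together with
\eqref{norming} and \eqref{limit}, this gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(i) Since $\lambda(\Omega;n,k)\ge1$ always, we may assume $n\ge4$. Apply Lemma
\ref{star} with $k_0=k$. Suppose that $V\colon C(\Omega)\to\Pi_{kn}$ reproduces
$\Pi_n$. Then $\DD VU$ is a projection of $C(B)$ onto $\Pi_m$, of norm at most
$80k\|V\|$. The assertion follows from \eqref{ball}.

(ii) We choose inductively integers $n_j$, radii $\rho_j$, and finite sets
$Y_j\subset\rho_jB$, starting from $\rho_1=1$. Suppose that $Y_1,\dots,Y_{j-1}$
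and $\rho_j$ are given, and let $S=\{0\}\cup Y_1\cup\dots\cup Y_{j-1}$. Choose
$n_j\ge\max(j,4\,\#S)$. Take $m,\Omega,U,\DD$ from Lemma \ref{star} with
$n=n_j$ and $k_0=j$, and take a finite set $Y\subset\Omega$ with
$\|p\|_\Omega\le2\|p\|_Y$ on $\Pi_{jn_j}$. Choose a point $z\notin S$ with
$|z|<\rho_j$. Since $\#S\le m$, there is $G\in\Pi_m$ with $G(z)=1$ and $G=0$ on
$S$. For $\eta>0$ put $\varphi(x)=z+\eta x$ and
\[
Y_j:=\varphi(Y),\qquad U_jf:=G\cdot\big((Uf)\circ\varphi^{-1}\big),\qquad
\DD_jp:=\DD(p\circ\varphi).
\]
Then $U_j$ maps $\Pi_m$ into $\Pi_{4m}\subset\Pi_{n_j}$.

As $\eta\to0$ we have $G\circ\varphi\to1$ in $\Pi_m$. So we can fix $\eta$ such
that $Y_j\subset\rho_jB$, $|G|\le2$ on $Y_j$, and the map
$I_j:=\DD_jU_j|_{\Pi_m}$ has an inverse of norm at most $2$. Since $G(0)=0$,
property (a) gives $\rho_{j+1}\in(0,\rho_j/2)$ such that $|U_jf|\le\|f\|_B$ on
$\rho_{j+1}B$ for all $f$. This completes the inductive step.

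The set $\Omega^*=\{0\}\cup\bigcup_jY_j$ is compact, and no nonzero polynomial
vanishes on it. By construction $\|U_jf\|_{\Omega^*}\le2\|f\|_B$. Moreover
$\|\DD_jp\|_B\le160k\|p\|_{\Omega^*}$ for $p\in\Pi_{kn_j}$ and $k\le j$. If
$V\colon C(\Omega^*)\to\Pi_{kn_j}$ reproduces $\Pi_{n_j}$, then
$I_j^{-1}\DD_jVU_j$ is a projection of $C(B)$ onto $\Pi_m$, of norm at most
$640k\|V\|$. By \eqref{ball},
$\lambda(\Omega^*;n_j,k)\ge c_d\,n_j^{(d-1)/2}/k$ for all $j\ge k$.
\end{proof}

\section{Proof of Theorem \ref{kernel}}\label{pf3}

Again let $\Lambda=13\sqrt{Z_n}$.

(i) The kernel $|K^\mu|$ is symmetric and nonnegative. It is therefore enough
to prove, for continuous $a\ge0$, that
\begin{equation}\label{form}
\iint|K^\mu(x,y)|\,a(x)a(y)\,d\mu(x)\,d\mu(y)\le\Lambda\int a^2\,d\mu .
\end{equation}
If $\mu$ is absolutely continuous, this is Lemma \ref{major} after
normalization. If $\mu$ has finite determining support, spread each atom
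uniformly over a ball of radius $\delta$ and let $\delta\to0$. If the support
is finite but not determining, add unit masses at the points of $Y'$ in
\eqref{split}, and take $a=0$ there. Finally, a general $\mu$ is the weak limit
of finitely supported measures on $\Omega=\operatorname{supp}\mu$. Their Gram
matrices on $\Pi_n(\Omega)$ converge to a positive definite matrix, so their
kernels converge uniformly on $\Omega\times\Omega$. Thus \eqref{form} passes to
the limit.

(ii) First let $\mu$ have masses $\mu_i>0$ at finitely many points
$z_1,\dots,z_r$. For $\nu\in\Delta$ put
\[
a_i:=(\nu_i/\mu_i)^{1/q},\qquad\omega_i:=\nu_i/a_i^2,\qquad
F_i(\nu):=a_i^{-1}\sum_j|K^\omega(z_i,z_j)|\,a_j\omega_j ,
\]
where $\omega$ is the measure with masses $\omega_i$. By \eqref{form} for
$\omega$,
\[
\sum_i\nu_iF_i(\nu)\le\Lambda\sum_ia_i^2\omega_i=\Lambda .
\]
Lemma \ref{fix} gives $\nu$ with $F_i(\nu)\le2\Lambda$ for all $i$. Let $S$ be
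the orthogonal projection onto the polynomials in $L_2(\omega)$. The operator
$g\mapsto a^{-1}S(ag)$ is an orthogonal projection in $L_2(\nu)$. Its norm on
$L_\infty(\nu)$ is at most $2\Lambda$, and by duality so is its norm on
$L_1(\nu)$. By the Riesz--Thorin theorem its norm on $L_q(\nu)$ is at most
$A:=(2\Lambda)^{|1-2/q|}$. Since $g\mapsto ag$ is an isometry of $L_q(\nu)$
onto $L_q(\mu)$, the norm of $S$ on $L_q(\mu)$ is at most $A$.

For general $\mu$, partition its support, up to a null set, into finitely many
Borel sets of positive measure and small diameter. Choose a point in each set.
Let $\mathcal E$ be the conditional expectation for this partition. For a
polynomial $p$, let $Ip$ be the step function that agrees with $p$ at the
chosen points. Given $\eta\in(0,1)$, we can make the partition so fine that
\[
\|Ip-p\|_q\le\eta\|p\|_q,\qquad\|\mathcal Ep-p\|_q\le\eta\|p\|_q,
\qquad p\in\Pi_n .
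\]
The finite case gives a projection $S$ of the step functions onto $I\Pi_n$, of
norm at most $A$. Then $T=I^{-1}S\mathcal E$ maps $L_q(\mu)$ into the
polynomials, and
\[
\|T\|\le\frac A{1-\eta},\qquad
\|Tp-p\|_q=\|I^{-1}S(\mathcal Ep-Ip)\|_q\le\frac{2\eta A}{1-\eta}\|p\|_q .
\]
For small $\eta$, the operator $(T|_{\Pi_n})^{-1}T$ is a projection of norm at
most $2A$. This completes the proof of Theorem \ref{kernel}.\qed

\end{document}
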